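\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}

\title{A lower bound on the number of bent concatenations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
A Boolean function in an even number $n$ of variables is bent if it is as far
as possible from the affine functions. Let $b_n$ be the number of such
functions. Even the order of magnitude of $\log_2 b_n$ is unknown, and the
available lower bounds have the shape
\begin{equation}\label{shape}
\log_2 b_n \geq c n \cdot 2^{\frac{n}{2}} (1+o(1)).
\end{equation}
The Maiorana--McFarland functions \cite{mcfarland} give $c=\frac12$. Potapov,
Taranenko and Tarannikov \cite{ptt} reached $c=\frac34$ using Eberhard's count
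of transversals in Latin hypercubes \cite{eberhard}, and Haugland
\cite{haugland} reached $c=1$, with $O(\frac1n)$ in place of $o(1)$. In the
other direction, Potapov \cite{potapov} proved that
$$\log_2 b_n \leq \frac{11}{32}\cdot 2^n(1+o(1)).$$

Haugland's proof uses the bent squares of Agievich \cite{agievich}. It
assembles them from binary matrices with two ones in each row and column, and
needs an asymptotic formula for the number of these matrices, a matching of
their row and column signatures, and a 2-colouring that supplies the signs. We
give a shorter proof of his theorem that needs none of this. Starting from the
Maiorana--McFarland functions, we concatenate, pass to the duals, and
concatenate again. One lemma counts the outcome of both rounds.

The concatenation (Section 3) is classical \cite{preneel,canteaut}. The lemma
(Section 4) is a version for subfamilies of Tokareva's inequality
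$b_{n+2}\geq b_n^4/|X_n|$, where $X_n$ is the set of sums of two bent functions
in $n$ variables \cite{tokareva}. The idea of applying the Cauchy--Schwarz
inequality twice is taken from \cite{haugland}. What we add is the observation
that the Maiorana--McFarland functions and their concatenations lie in linear
spaces so small that Tokareva's argument already gives $c=1$. Every fact that
we use about bent functions is proved below.

\section{Preliminaries}
The Walsh transform of a Boolean function $f:\F_2^n\to\F_2$ is
$$W_f(u)=\sum_{x\in\F_2^n}(-1)^{f(x)\oplus\langle x,u\rangle}.$$
For even $n\geq 0$, the function $f$ is \textit{bent} if there is a Boolean
function $f^*$, its \textit{dual}, such that
$W_f(u)=2^{\frac n2}(-1)^{f^*(u)}$ for all $u$. In that case, the inversion
formula $\sum_u W_f(u)(-1)^{\langle x,u\rangle}=2^n(-1)^{f(x)}$ says that
$W_{f^*}(x)=2^{\frac n2}(-1)^{f(x)}$. So $f^*$ is bent and $f^{**}=f$.

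For $x\in\F_2^k$ and $z\in\F_2^r$, we call a Boolean function $f(x,z)$
\textit{affine in $x$} if for each fixed $z$ it is one of the $2^{k+1}$
functions $\langle x,a\rangle\oplus b$. The functions with this property form a
linear space over $\F_2$ with $(2^{k+1})^{2^r}$ elements.

\section{Bent concatenations}
By the \textit{concatenation} of four Boolean functions
$f_{00},f_{01},f_{10},f_{11}$ in $n$ variables, we mean the function
$$F(x,s,t)=f_{st}(x)\oplus st \qquad (x\in\F_2^n,\ s,t\in\F_2)$$
in $n+2$ variables. Different quadruples have different concatenations. Suppose
that the four functions are bent and that
\begin{equation}\label{condition}
f_{00}^*\oplus f_{01}^*=f_{10}^*\oplus f_{11}^*.
\end{equation}
Then $F$ is bent. Indeed,
$$W_F(u,a,b)=2^{\frac n2}\sum_{s,t\in\F_2}
(-1)^{f_{st}^*(u)\oplus st\oplus as\oplus bt},$$
and by \eqref{condition} the four exponents add up to $1$ in $\F_2$. Hence one
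or three of the four terms are $-1$, and their sum is $\pm2$.

Our starting material is the set of Maiorana--McFarland functions
$$f(x,y)=\langle x,\pi(y)\rangle\oplus h(y) \qquad (x,y\in\F_2^k),$$
where $\pi$ is a permutation of $\F_2^k$ and $h$ is any Boolean function on
$\F_2^k$. In $W_f(u,v)$, the sum over $x$ vanishes unless $\pi(y)=u$, and is
$2^k(-1)^{h(y)\oplus\langle y,v\rangle}$ when $\pi(y)=u$. So $f$ is bent, with
$$f^*(u,v)=\langle \pi^{-1}(u),v\rangle\oplus h(\pi^{-1}(u)).$$
Thus $f$ is affine in $x$, and $f^*$ is affine in $v$. As $f$ determines $\pi$
and $h$, there are $2^{2^k}(2^k)!$ such functions. This is \eqref{shape} with
$c=\frac12$.

\section{A lower bound on $b_n$ in two rounds}
Condition \eqref{condition} has many solutions whenever the duals are confined
to a small linear space.

\begin{lemma}\label{count}
Let $S$ be a set of bent functions in $n$ variables whose duals all lie in a
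linear space $V$ of Boolean functions. Then at least $|S|^4/|V|$ bent functions
in $n+2$ variables are concatenations of members of $S$.
\end{lemma}

\begin{proof}
For $g\in V$, let $r(g)$ be the number of ordered pairs of members of $S$ whose
duals have sum $g$, so that $\sum_{g\in V}r(g)=|S|^2$. By the Cauchy--Schwarz
inequality, the number of quadruples in $S^4$ that satisfy \eqref{condition} is
$$\sum_{g\in V}r(g)^2\geq\frac{|S|^4}{|V|}.$$
Their concatenations are distinct and bent.
\end{proof}

\begin{theorem}\label{main}
For every even $n\geq4$,
\begin{equation}\label{result}
\log_2 b_n\geq(n-2-4\log_2e)\cdot2^{\frac n2}>(n-8)\cdot 2^{\frac n2}.
\end{equation}
In particular,
$\log_2 b_n\geq n\cdot2^{\frac n2}\left(1+O\left(\frac1n\right)\right)$.
\end{theorem}

\begin{proof}
Write $n=2k+4$ and $q=2^k$, and let $S$ be the set of Maiorana--McFarland
functions in $2k$ variables. Since $e^q\geq q^q/q!$, we have
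$|S|=2^q\,q!\geq(2q/e)^q$.

The duals of the members of $S$ are affine in $v$, so they lie in a linear
space with $(2q)^q$ elements. By Lemma~\ref{count}, the set $T$ of bent
concatenations of members of $S$ satisfies
\begin{equation}\label{first}
|T|\geq\frac{|S|^4}{(2q)^q}\geq(2q)^{3q}e^{-4q}.
\end{equation}

Each member $f_{st}(x,y)\oplus st$ of $T$ is affine in $x$, so $T$ lies in a
linear space with $(2q)^{4q}$ elements. We may therefore apply
Lemma~\ref{count} to $\{F^*:F\in T\}$, which consists of $|T|$ bent functions
in $n-2$ variables whose duals are the members of $T$. This gives
$$b_n\geq\frac{|T|^4}{(2q)^{4q}}\geq(2q)^{8q}e^{-16q}.$$
As $2q=2^{\frac n2-1}$ and $4q=2^{\frac n2}$, taking logarithms yields
\eqref{result}.
\end{proof}

\begin{remark}
The shorter argument loses nothing in the second-order term: when the estimates
in \cite{haugland} are expanded, they give the same quantity
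$(n-2-4\log_2e)\cdot2^{\frac n2}$, up to an additive $O(n)$. Moreover, the
first round \eqref{first}, read with $n=2k+2$, gives
$$\log_2b_n\geq\left(\frac{3n}{4}-2\log_2e\right)\cdot2^{\frac n2}.$$
This is the lower bound on $b_n$ from \cite{ptt}, with no error term and
without the use of \cite{eberhard}.
\end{remark}

\end{document}
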